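\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short construction of toroidal vertex algebras\\[3pt] and their modules}
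\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li, Tan and Wang that a local set of multi-variable vertex operators generates a toroidal vertex algebra. Both the Jacobi identity and the preservation of locality are deduced from one vanishing lemma for double commutators. We then recover the toroidal vertex algebras and modules attached to toroidal Lie algebras.
\end{abstract}

\section{Introduction}

This paper concerns the construction theorem on which the theory of toroidal vertex algebras rests. We prove this theorem directly from the definitions, and we also shorten its application to toroidal Lie algebras.

Toroidal Lie algebras are the multi-loop counterparts of affine Lie algebras. Their generating functions in one variable lead to ordinary vertex algebras (see \cite{bbs}). To accommodate generating functions in all $r+1$ variables, Li, Tan and Wang \cite{ltw} introduced $(r+1)$-toroidal vertex algebras. Their main result (\cite{ltw}, Theorems 3.4 and 3.7) says that for any vector space $W$, a local subset $U$ of
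$$\E(W,r)=\Hom\big(W,W[[x_1^{\pm1},\dots,x_r^{\pm1}]]((x_0))\big)$$
generates such an algebra $\gen{U}$, that $W$ is a faithful $\gen{U}$-module, and that adjoining derivatives gives an extended $(r+1)$-toroidal vertex algebra. In \cite{ltw} the Jacobi identity is obtained from a computation with twelve terms, each carrying three delta functions, and the preservation of locality (Dong's lemma) is referred to the one-variable argument. A twisted version was later given in \cite{kltw2}.

The one-variable prototype of this theorem is due to Li \cite{li}, who derived the Jacobi identity through an equivalence between two systems of axioms. The work closest to ours is the direct proof of Li's theorem by Matsuo and Nagatomo \cite{mn}. We take from them the plan of multiplying the identity
$$[[a(x),b(y)],c(t)]=[a(x),[b(y),c(t)]]-[b(y),[a(x),c(t)]]$$
by $(x-t)^p(y-t)^q(x-y)^n$, expanded in each term according to the order of the operators. (The same point of view underlies chiral algebras; see \cite{bd}, \cite{cm}.) The obstacle to this plan is that the rational function must be re-expanded as an infinite binomial series, which diverges for some orders of the operators. In \cite{mn} the convergent cases are listed in twelve identities (Lemmas 2.1.1 and 2.1.2). The other cases are reduced to these by a strengthened form of Dong's lemma and a cancellation argument (Lemma 2.3.1).

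Our proof rests on two observations. The first is that a double commutator is killed by a high power of the difference of its two inner variables, whatever poles are present in the other two differences (Lemma \ref{lvanish}). Each binomial series can therefore be cut off while it is still a rational function. No divergent series arises, so the case analysis and the cancellation argument disappear. Dong's lemma is not needed for the Jacobi identity, and it follows from the same lemma by the customary binomial splitting (cf.\ \cite{li}).

The second observation is that the variables $x_1,\dots,x_r$ only contribute an index. If $a^{\m}$ denotes the coefficient of $x_1^{-m_1}\cdots x_r^{-m_r}$ in $a\in\E(W,r)$, then the toroidal products are expressed through the one-variable products by
$$(a_{n,\m}b)^{\m+\n}=(a^{\m})_{n}b^{\n}.$$
Such coefficients are used in \cite{ltw} and \cite{kltw1} to analyze a toroidal vertex algebra that is already given. Here they are used to construct it. We assume no theorem about vertex algebras, toroidal or ordinary.

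The sections are arranged as follows. Section 2 recalls the definitions and writes them in terms of modes. Section 3 contains the whole proof of the construction theorem. Section 4 treats the application to toroidal Lie algebras.

\section{Toroidal vertex algebras and modules in terms of modes}

In this section we recall the notions of \cite{ltw} in the form in which we shall use them.

Fix a positive integer $r$. We write $\x=(x_1,\dots,x_r)$ and $\x^{\m}=x_1^{m_1}\cdots x_r^{m_r}$ for $\m\in\Z^r$. Vector spaces are over $\C$, although any field of characteristic zero would do. As usual, $\delta(x)=\sum_{n\in\Z}x^n$.

\begin{de}\label{dtva}
An \emph{$(r+1)$-toroidal vertex algebra} consists of a vector space $V$, a vector $\vac\in V$ and a linear map
$$V\to\E(V,r),\qquad v\mapsto Y(v;x_0,\x)=\sum_{n\in\Z,\ \m\in\Z^r}v_{n,\m}x_0^{-n-1}\x^{-\m},$$
such that $Y(\vac;x_0,\x)=1_V$, $v_{n,\m}\vac=0$ for $n\ge0$, and
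\begin{align}
&z_0^{-1}\delta\Big(\frac{x_0-y_0}{z_0}\Big)Y(u;x_0,\z\y)Y(v;y_0,\y)\nonumber\\
&\qquad-z_0^{-1}\delta\Big(\frac{y_0-x_0}{-z_0}\Big)Y(v;y_0,\y)Y(u;x_0,\z\y)\nonumber\\
&=y_0^{-1}\delta\Big(\frac{x_0-z_0}{y_0}\Big)Y(Y(u;z_0,\z)v;y_0,\y)\label{ejacobi}
\end{align}
for $u,v\in V$. A \emph{$V$-module} is a vector space $W$ with a linear map $Y_W:V\to\E(W,r)$ that sends $\vac$ to $1_W$ and satisfies \eqref{ejacobi} on $W$.
\end{de}

The modes of $v$ on a module are also written $v_{n,\m}$. Taking the coefficient of $x_0^{-p-1}y_0^{-q-1}z_0^{-n-1}\z^{-\m}\y^{-\m-\n}$, we see that \eqref{ejacobi} means that
\begin{align}
&\sum_{i\ge0}\binom{p}{i}(u_{n+i,\m}v)_{p+q-i,\m+\n}\nonumber\\
&\qquad=\sum_{i\ge0}(-1)^i\binom{n}{i}\big(u_{p+n-i,\m}v_{q+i,\n}-(-1)^nv_{q+n-i,\n}u_{p+i,\m}\big)\label{emodes}
\end{align}
for all $p,q,n\in\Z$ and $\m,\n\in\Z^r$. The case $p=0$ is the \emph{iterate formula}
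\begin{equation}\label{eiterate}
(u_{n,\m}v)_{q,\m+\n}=\sum_{i\ge0}(-1)^i\binom{n}{i}\big(u_{n-i,\m}v_{q+i,\n}-(-1)^nv_{q+n-i,\n}u_{i,\m}\big).
\end{equation}
On any given vector these sums are finite.

\begin{de}
The algebra $V$ is \emph{extended} if it carries linear operators $\D_0,\dots,\D_r$ which annihilate $\vac$ and satisfy
\begin{equation}\label{eextended}
\begin{gathered}
(\D_0v)_{n,\m}=-nv_{n-1,\m},\qquad(\D_jv)_{n,\m}=-m_jv_{n,\m}\quad(1\le j\le r),\\
[\D_i,v_{n,\m}]=(\D_iv)_{n,\m}\quad(0\le i\le r).
\end{gathered}
\end{equation}
\end{de}

The first line says that $\D_0$ and $\D_j$ act on $Y(v;x_0,\x)$ as $\partial/\partial x_0$ and $x_j\partial/\partial x_j$.

\section{Construction from local sets of vertex operators}

In this section we define the products on $\E(W,r)$, establish their properties in one variable, and deduce the construction theorem.

Fix a vector space $W$ and put $\E(W)=\Hom(W,W((x)))$. For $a\in\E(W)$ write $a(x)=\sum_{i\in\Z}a[i]x^{-i-1}$. For $a\in\E(W,r)$ write $a(x_0,\x)=\sum_{\m}a^{\m}(x_0)\x^{-\m}$, and call the series $a^{\m}\in\E(W)$ the \emph{components} of $a$.

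Two elements $a,b$ of $\E(W,r)$ are \emph{local of order $k$}, where $k\in\N$ need not be minimal, if
$$(x_0-y_0)^k[a(x_0,\x),b(y_0,\y)]=0.$$
We use the same term in $\E(W)$. Thus $a,b$ are local of order $k$ exactly when all the pairs $a^{\m},b^{\n}$ are local of order $k$. A subset is \emph{local} if any two of its elements, equal or not, are local of some order.

Let $a,b,c\in\E(W)$. The product $a(x)b(y)c(t)$ maps $W$ into $W((x))((y))((t))$. This is a vector space over $\C((x))((y))((t))$, a field containing $\C(x,y,t)$. So the product can be multiplied by any rational function $f$, and we denote the result by $f*a(x)b(y)c(t)$. We do the same for the other orders of the factors, each with its own field of iterated Laurent series, and for products of two factors. Concretely, \emph{a power of a difference of two variables is expanded in nonnegative powers of the variable whose operator stands further to the right.} To apply $f*$ to a commutator, we write the commutator out and apply $f*$ to each term. The result is linear in $f$, and it is the ordinary product when $f$ is a Laurent polynomial.

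The usual $n$-th product of $a,b\in\E(W)$ is
\begin{align}
(a_nb)(y)&=\Res_x\,(x-y)^n*[a(x),b(y)]\label{eproduct}\\
&=\sum_{i\ge0}\binom ni(-y)^ia[n-i]\,b(y)-\sum_{i\ge0}\binom ni(-y)^{n-i}b(y)\,a[i].\label{eexplicit}
\end{align}
On a vector $w$, the first sum involves no lower power of $y$ than $b(y)w$ does, and the second sum is finite. Hence $a_nb\in\E(W)$. For the same reason, if $a\in\E(W)$ and $b\in\E(W,r)$, then \eqref{eexplicit} defines an element $a_nb$ of $\E(W,r)$.

\begin{de}
For $a,b\in\E(W,r)$, $n\in\Z$ and $\m\in\Z^r$, put $a_{n,\m}b=\x^{-\m}\,(a^{\m})_nb\in\E(W,r)$. Equivalently,
\begin{equation}\label{ecomponent}
(a_{n,\m}b)^{\m+\n}=(a^{\m})_nb^{\n}\qquad\text{for }\n\in\Z^r.
\end{equation}
Put $Y_{\E}(a;z_0,\z)b=\sum_{n,\m}(a_{n,\m}b)z_0^{-n-1}\z^{-\m}$. A subspace is \emph{closed} if it is stable under all these products.
\end{de}

If $a,b$ are local of order $k$, then $a_{n,\m}b=0$ for $n\ge k$, by \eqref{eproduct}.

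\begin{rem}
For such a pair these are the products of \cite{ltw}, which are defined there by
$$Y_{\E}(a;z_0,\z)b=z_0^{-k}\big((x_0-y_0)^ka(x_0,\z\y)b(y_0,\y)\big)\big|_{x_0=y_0+z_0}.$$
Indeed, the coefficient of $\z^{-\m}\y^{-\m-\n}$ on the right is $z_0^{-k}F(y_0+z_0,y_0)$, where
$$F(x,y)=(x-y)^ka^{\m}(x)b^{\n}(y)=(x-y)^kb^{\n}(y)a^{\m}(x)\in\Hom(W,W((x,y))).$$
For $j\ge0$ the two expansions of $(x-y)^{-j-1}$ differ by $\sum_{l\in\Z}\binom ljx^{-l-1}y^{l-j}$. So by \eqref{eproduct}, $(a^{\m})_{k-1-j}b^{\n}$ arises from $F$ on replacing each $x^l$ by $\binom ljy^{l-j}$. This is the coefficient of $z^j$ in $F(y+z,y)$, as required.
\end{rem}

Now let $a,b,c\in\E(W)$ be pairwise local of order $k$. Put
\begin{gather*}
A=[a(x),[b(y),c(t)]],\qquad B=[b(y),[a(x),c(t)]],\qquad C=[[a(x),b(y)],c(t)],\\
f_{p,q,n}=(x-t)^p(y-t)^q(x-y)^n\qquad(p,q,n\in\Z).
\end{gather*}
When the commutators are written out, each of the six orders of $a,b,c$ has the same coefficient in $C$ as in $A-B$. Therefore
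\begin{equation}\label{elie}
f*C=f*A-f*B\qquad\text{for all }f\in\C(x,y,t).
\end{equation}
Applying \eqref{eproduct} to the inner commutators gives
\begin{equation}\label{einner}
\begin{aligned}
\Res_y f_{p,q,0}*A&=(x-t)^p*[a(x),(b_qc)(t)],\\
\Res_x f_{p,q,0}*B&=(y-t)^q*[b(y),(a_pc)(t)],\\
\Res_x f_{0,q,n}*C&=(y-t)^q*[(a_nb)(y),c(t)],
\end{aligned}
\end{equation}
because in each line the factor that remains is free of the residue variable. The corresponding double residues $\Res_x\Res_y$ are thus $a_p(b_qc)$, $b_q(a_pc)$ and $(a_nb)_qc$.

Here is the key lemma:

\begin{lem}\label{lvanish}
For $p,q,n\in\Z$ we have
$$f_{p,q,n}*A=0\ \text{ if }q\ge k,\qquad f_{p,q,n}*B=0\ \text{ if }p\ge k,\qquad f_{p,q,n}*C=0\ \text{ if }n\ge k.$$
\end{lem}

\begin{proof}
Let $n\ge k$. The products $a(x)b(y)c(t)$ and $b(y)a(x)c(t)$ become equal when multiplied by the polynomial $(x-y)^n$. The remaining factor $(x-t)^p(y-t)^q$ has the same expansion for both, since $t$ stands to the right of $x$ and $y$ in both. So these two terms of $f_{p,q,n}*C$ cancel. The other two terms, in which $t$ stands to the left, cancel in the same way. The assertions on $A$ and $B$ are this one with the operators and their variables permuted.
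\end{proof}

From it we obtain:

\begin{prop}\label{pone}
Let $a,b,c\in\E(W)$ be pairwise local of order $k$. For $n<k$, the elements $a_nb$ and $c$ are local of order $3k-n$. Moreover, for all $p,q,n\in\Z$,
\begin{align}
&\sum_{i\ge0}\binom pi(a_{n+i}b)_{p+q-i}c\nonumber\\
&\qquad=\sum_{i\ge0}(-1)^i\binom ni\big(a_{p+n-i}(b_{q+i}c)-(-1)^nb_{q+n-i}(a_{p+i}c)\big),\label{ethree}\\
&\sum_{i\ge0}\binom pi(a_{n+i}b)[p+q-i]\nonumber\\
&\qquad=\sum_{i\ge0}(-1)^i\binom ni\big(a[p+n-i]\,b[q+i]-(-1)^nb[q+n-i]\,a[p+i]\big).\label{etwo}
\end{align}
\end{prop}

\begin{proof}
Let $n<k$. Expanding $(y-t)^{2k-n}=((x-t)-(x-y))^{2k-n}$ shows that $f_{0,3k-n,n}$ is a finite linear combination of the functions $f_{j,k,2k-j}$. If $j\le k$, such a function kills $C$ by Lemma \ref{lvanish}. If $j\ge k$, it kills $A$ and $B$, hence also $C$ by \eqref{elie}. So $f_{0,3k-n,n}*C=0$, and the last line of \eqref{einner} gives the asserted locality.

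For the two identities we use the binomial theorem with remainder:
\begin{equation}\label{ebinomial}
(\xi+\eta)^m-\sum_{i=0}^{N-1}\binom mi\xi^{m-i}\eta^i\ \in\ \eta^N\,\C[\xi^{\pm1},(\xi+\eta)^{\pm1}]\qquad(m\in\Z,\ N\ge1).
\end{equation}
It holds because $\eta/\xi$ is nilpotent modulo $\eta^N$ in this ring.

Apply \eqref{ebinomial} to the factor $(x-t)^p$ of $f_{p,q,n}$, with $(\xi,\eta)=(y-t,x-y)$. The remainder contributes a finite linear combination of functions $f_{p',q',n+N}$, and these kill $C$ for large $N$. Likewise, apply \eqref{ebinomial} to the factor $(x-y)^n$ with $(\xi,\eta)=(x-t,t-y)$, where the remainder kills $A$, and with $(\xi,\eta)=(t-y,x-t)$, where it kills $B$. We obtain the finite sums
\begin{align*}
f_{p,q,n}*C&=\sum_{i\ge0}\binom pi\,f_{0,p+q-i,n+i}*C,\\
f_{p,q,n}*A&=\sum_{i\ge0}(-1)^i\binom ni\,f_{p+n-i,q+i,0}*A,\\
f_{p,q,n}*B&=\sum_{i\ge0}(-1)^{n+i}\binom ni\,f_{p+i,q+n-i,0}*B.
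\end{align*}
Insert them into \eqref{elie} and take $\Res_x\Res_y$. By \eqref{einner} the result is \eqref{ethree}.

Finally, apply \eqref{ebinomial} to $x^p$ with $(\xi,\eta)=(y,x-y)$. The remainder drops out by the locality of $a$ and $b$, so that
$$x^py^q(x-y)^n*[a(x),b(y)]=\sum_{i\ge0}\binom pi\,y^{p+q-i}(x-y)^{n+i}*[a(x),b(y)].$$
Taking $\Res_x\Res_y$ gives \eqref{etwo}.
\end{proof}

Let $D_0=\partial/\partial x_0$ and $D_j=x_j\partial/\partial x_j$ $(1\le j\le r)$ act on $\E(W,r)$. We can now prove the first half of the construction theorem (\cite{ltw}, Theorem 3.4):

\begin{thm}\label{tclosed}
If $V$ is a closed local subspace of $\E(W,r)$ and $1_W\in V$, then $(V,Y_{\E},1_W)$ is an $(r+1)$-toroidal vertex algebra, and $Y_W(a;z_0,\z)=a(z_0,\z)$ makes $W$ a faithful $V$-module. If moreover $D_0,\dots,D_r$ preserve $V$, then $V$ is extended, with $\D_i=D_i$.
\end{thm}

\begin{proof}
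By locality, $Y_{\E}$ maps $V$ into $\E(V,r)$. Let $a,b,c\in V$ and $\s\in\Z^r$. Consider \eqref{emodes} for $(u,v)=(a,b)$, applied to $c$. By \eqref{ecomponent}, its component of index $\m+\n+\s$ is \eqref{ethree} for the triple $a^{\m},b^{\n},c^{\s}$. On $W$ the mode $a_{p,\m}$ is $a^{\m}[p]$, so \eqref{emodes} on $W$ is \eqref{etwo} for the pair $a^{\m},b^{\n}$. This proves both Jacobi identities.

Formula \eqref{eexplicit} gives $(1_W)_{n,\m}b=\delta_{n,-1}\delta_{\m,\mathbf{0}}\,b$. Since $a$ and $1_W$ are local of order $0$, we have $a_{n,\m}1_W=0$ for $n\ge0$. The map $Y_W$ is the inclusion of $V$ in $\E(W,r)$, so the module is faithful.

Clearly $D_i1_W=0$. For $j\ge1$ we have $(D_ja)^{\m}=-m_ja^{\m}$, and \eqref{eextended} for $D_j$ follows from \eqref{ecomponent}. For $a,b\in\E(W)$, integration by parts in $x$ and differentiation in $y$ in \eqref{eproduct} give
$$(a')_nb=-na_{n-1}b,\qquad(a_nb)'=-na_{n-1}b+a_n(b').$$
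Applied to components, these are \eqref{eextended} for $D_0$.
\end{proof}

The second half (\cite{ltw}, Theorem 3.7) is the following:

\begin{thm}\label{tgenerate}
For a local subset $U$ of $\E(W,r)$, let $\gen{U}$ be spanned by the elements
$$a^{(1)}_{n_1,\m_1}\cdots a^{(l)}_{n_l,\m_l}b\qquad(l\ge0,\ \ a^{(i)},b\in U\cup\{1_W\},\ \ n_i\in\Z,\ \ \m_i\in\Z^r).$$
Then $\gen{U}$ is the smallest closed local subspace containing $U\cup\{1_W\}$. It is an $(r+1)$-toroidal vertex algebra, and $\C[D_0,\dots,D_r]\gen{U}$ is an extended one. For each of them, regarded as an $(r+1)$-toroidal vertex algebra, $W$ is a faithful module.
\end{thm}

\begin{proof}
Let $S$ be a local set and $a,b\in S$, and let $d$ be $a_{n,\m}b$ or $D_ia$. Then $d$ is local with every $c\in\E(W,r)$ that is local with $a$ and $b$. To see this, choose a common order $k$ for the three pairs. A product $d$ vanishes if $n\ge k$. If $n<k$, then \eqref{ecomponent} and Proposition \ref{pone} give the same order $3k-n$ for all components of $d$ and $c$. For a derivative, apply $D_i$ to $(x_0-y_0)^{k+1}[a(x_0,\x),c(y_0,\y)]=0$.

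Taking first $c\in S$ and then $c=d$, we find that $S\cup\{d\}$ is local. Consequently, the elements obtained from $U\cup\{1_W\}$ by finitely many products and derivatives span a local space. This space is closed and stable under the $D_i$, so \eqref{eiterate} and \eqref{eextended} hold in it by Theorem \ref{tclosed}.

The modes of the elements of $U\cup\{1_W\}$ preserve $\gen{U}$. By \eqref{eiterate} and induction on $l$, so do the modes of all elements of $\gen{U}$. Thus $\gen{U}$ is closed, and it obviously lies in every closed subspace containing $U\cup\{1_W\}$.

Put $Q=\C[D_0,\dots,D_r]\gen{U}$, and let $M$ be the span of the modes of the elements of $\gen{U}$. By \eqref{eextended}, the modes of the elements of $Q$ lie in $M$, and $[D_i,M]\subset M$. The latter inclusion and $M\gen{U}\subset\gen{U}$ give $MQ\subset Q$, so $Q$ is closed. Now apply Theorem \ref{tclosed} to $\gen{U}$ and to $Q$.
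\end{proof}

\section{Application to toroidal Lie algebras}

In this section we derive Theorems 4.2 and 4.3 of \cite{ltw} from Theorem \ref{tgenerate}. The induced module and the map $\psi_W$ below are those of \cite{ltw}. The saving is that the analog of Xu's theorem proved there (Theorem 3.10) is not needed.

Let $\g$ be any Lie algebra with a symmetric invariant bilinear form $\gen{\cdot,\cdot}$, and let $\ell\in\C$. Write $a(p,\m)=a\otimes t_0^pt_1^{m_1}\cdots t_r^{m_r}$. The toroidal Lie algebra is $\cL=\g\otimes\C[t_0^{\pm1},\dots,t_r^{\pm1}]\oplus\C\mathbf{k}$, with $\mathbf{k}$ central and
\begin{equation}\label{ebracket}
[a(p,\m),b(q,\n)]=[a,b](p+q,\m+\n)+p\gen{a,b}\delta_{p+q,0}\delta_{\m+\n,\mathbf{0}}\mathbf{k}.
\end{equation}
An $\cL$-module $W$ is \emph{restricted of level $\ell$} if $\mathbf{k}$ acts as $\ell$ and, for each $a\in\g$, the series $a_W=\sum_{p,\m}a(p,\m)x_0^{-p-1}\x^{-\m}$ lies in $\E(W,r)$.

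Let $\cB$ be the subalgebra spanned by $\mathbf{k}$ and the $a(p,\m)$ with $p\ge0$. It acts on $\g\oplus\C\vac$ by
$$\mathbf{k}=\ell,\qquad a(p,\m)\vac=0,\qquad a(p,\m)b=\delta_{p,0}[a,b]+\delta_{p,1}\ell\gen{a,b}\vac.$$
Indeed, \eqref{ebracket} is the Jacobi identity of $\g$ when $p+q=0$, it is the invariance of the form when $p+q=1$, and both sides act as zero when $p+q\ge2$. Put
$$V_\ell=U(\cL)\otimes_{U(\cB)}(\g\oplus\C\vac).$$
By the Poincar\'e--Birkhoff--Witt theorem, $V_\ell$ contains $\g\oplus\C\vac$ and is $\N$-graded, with $\deg\vac=0$, $\deg\g=1$ and $\deg a(p,\m)=-p$. Hence it is restricted of level $\ell$.

\begin{lem}\label{llie}
Let $K$ be an $(r+1)$-toroidal vertex algebra with a linear map $\g\to K$, $a\mapsto\bar a$, such that
\begin{equation}\label{eope}
\bar a_{p,\m}\bar b=\delta_{p,0}\overline{[a,b]}+\delta_{p,1}\ell\gen{a,b}\vac\qquad(a,b\in\g,\ p\ge0,\ \m\in\Z^r).
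\end{equation}
Then every $K$-module is a restricted $\cL$-module of level $\ell$, with $a(p,\m)$ acting as $\bar a_{p,\m}$.
\end{lem}

\begin{proof}
By \eqref{eope}, the case $n=0$ of \eqref{emodes} for $\bar a,\bar b$ is \eqref{ebracket} with $\mathbf{k}=\ell$.
\end{proof}

Let $W$ be restricted of level $\ell$. Relation \eqref{ebracket} reads
$$[a_W^{\m}(x),b_W^{\n}(y)]=[a,b]_W^{\m+\n}(y)\,x^{-1}\delta\Big(\frac yx\Big)+\ell\gen{a,b}\delta_{\m+\n,\mathbf{0}}\frac{\partial}{\partial y}x^{-1}\delta\Big(\frac yx\Big).$$
So the $a_W$ are local of order $2$, and by Theorem \ref{tgenerate} they generate an algebra $K_W$ having $W$ as a module. By \eqref{eproduct} and \eqref{ecomponent}, the elements $\bar a=a_W$ satisfy \eqref{eope}. Thus $K_W$ is an $\cL$-module, and $\vac\mapsto1_W$, $a\mapsto a_W$ is a $\cB$-module map. It extends to an $\cL$-module map
$$\psi_W:V_\ell\to K_W\subset\E(W,r).$$

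\begin{thm}\label{talgebra}
The space $V_\ell$ has a unique $(r+1)$-toroidal vertex algebra structure with vacuum vector $\vac$ such that $a_{p,\m}=a(p,\m)$ for all $a\in\g$, $p\in\Z$, $\m\in\Z^r$.
\end{thm}

\begin{proof}
Uniqueness follows from \eqref{eiterate}, since $\g\oplus\C\vac$ generates $V_\ell$ over $\cL$. For existence take $W=V_\ell$, and write $K=K_W$, $\psi=\psi_W$. Both $V_\ell$ and $K$ are $K$-modules. Consider the elements $\alpha\in K$ all of whose modes commute with $\psi$ and for which $\alpha_{p,\m}\vac=0$ in $V_\ell$ whenever $p\ge0$. They form a subspace containing $1_W$ and the $a_W$. This subspace is closed by \eqref{eiterate}, so it is all of $K$.

Define $u_{p,\m}v=\psi(u)_{p,\m}v$ for $u,v\in V_\ell$. By what was just shown, the vacuum axioms hold and $\psi(u_{p,\m}v)=\psi(u)_{p,\m}\psi(v)$. Hence \eqref{emodes} for $u,v$ is \eqref{emodes} for $\psi(u),\psi(v)$ on the $K$-module $V_\ell$.
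\end{proof}

The last step imitates the familiar way of making a module $M$ for a Lie algebra $\g$ into a Leibniz algebra by means of a module map $M\to\g$ (see \cite{lp}; cf.\ \cite{ltw2} for vertex Leibniz algebras).

For modules we have:

\begin{thm}
On any vector space $W$, the rule $Y_W(a;x_0,\x)=a_W$ $(a\in\g)$ is a bijection between the $V_\ell$-module structures and the restricted $\cL$-module structures of level $\ell$.
\end{thm}

\begin{proof}
A $V_\ell$-module is a restricted $\cL$-module of level $\ell$ by Lemma \ref{llie}, and by \eqref{eiterate} it is determined by this action of $\cL$. Conversely, let $W$ be restricted of level $\ell$. The vectors $u\in V_\ell$ such that $\psi_W(u_{p,\m}v)=\psi_W(u)_{p,\m}\psi_W(v)$ for all $v,p,\m$ form a subspace containing $\g\oplus\C\vac$. By \eqref{eiterate} this subspace is closed under all products, so it equals $V_\ell$. Thus $\psi_W$ is a homomorphism of $(r+1)$-toroidal vertex algebras, and through it the $K_W$-module $W$ becomes a $V_\ell$-module with $Y_W(a;x_0,\x)=a_W$.
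\end{proof}

\end{document}
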